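\documentclass{article}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Finding the zeros of differences from the series of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

1. Euler's memoir on sums and general terms\footnote{L. Euler, {\em Inventio
summae cuiusque seriei ex dato termino generali}, Comment. Acad. Sci. Petropol.
\textbf{8} (1741), 9--22, \S\S 13--19; English translation by J. Bell. Euler takes
the difference backwards, which changes some signs.} rests on the observation
that a difference is a series in the derivatives,
\[
\Delta f(z)=f(z+1)-f(z)=f'(z)+\frac{f''(z)}{2}+\frac{f'''(z)}{6}+\cdots,
\]
and that this series can be inverted, so that a solution of $\Delta f=X$ is
formally
\[
f=\int X\,dz-\frac{X}{2}+\frac{X'}{12}-\cdots.
\]
His aim was to calculate sums. Here I use the first series to prove a conjecture
of Bergweiler and Langley on the zeros of $\Delta f/f$. Guided by the second, I
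then construct a meromorphic function of order less than one whose difference
has no zeros at all.

2. Both problems come from theorems about the derivative. If $f$ is
transcendental and of order less than one, then $f'$ has infinitely many zeros
when $f$ is meromorphic in the plane, and so does $f'/f$ when $f$ is
entire.\footnote{J. Clunie, A. Eremenko and J. Rossi, {\em On equilibrium points
of logarithmic and Newtonian potentials}, J. London Math. Soc. (2) \textbf{47}
(1993), 309--320; A. Eremenko, J. Langley and J. Rossi, {\em On the zeros of
meromorphic functions of the form $f(z)=\sum a_k/(z-z_k)$}, J. Anal. Math.
\textbf{62} (1994), 271--286.} Bergweiler and Langley asked how much of this
survives when $f'$ is replaced by $\Delta f$.\footnote{W. Bergweiler and J. K.
Langley, {\em Zeros of differences of meromorphic functions}, Math. Proc.
Cambridge Philos. Soc. \textbf{142} (2007), 133--147.}

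For transcendental entire $f$ they proved that $\Delta f/f$ has infinitely many
zeros if the order is less than $\frac12+\delta_0$, where $\delta_0$ is a small
positive constant. They conjectured that order less than one suffices. For the
higher quotients $\Delta^pf/f$, when these are transcendental, they required
order less than $\frac12$.

For transcendental meromorphic $f$ of order less than one, they proved that
$\Delta f$ has infinitely many zeros provided only finitely many pairs of poles
differ by $1$. They also gave an example in which $\Delta f$ has a single zero,
but its order is one. Langley later showed, without any condition on the poles,
that for order less than $\frac16$ at least one of $\Delta f$ and $\Delta f/f$
has infinitely many zeros.\footnote{J. K. Langley, {\em Value distribution of
differences of meromorphic functions}, Rocky Mountain J. Math. \textbf{41}
(2011), 275--291.} As far as I know, the conjecture has remained open, as has
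the question whether order less than one forces $\Delta f$ to have zeros.

3. I use the customary symbols $M,m,N,T$ of Nevanlinna theory, and write $D$ for
$d/dz$. The first result is the following.

{\em Let $f$ be a transcendental entire function of order less than one. Then
$\Delta f/f$ has infinitely many zeros. More generally, let
$\varphi(t)=\sum b_kt^k$ be holomorphic near $t=0$, and put
\[
G=\frac{\varphi(D)f}{f}=\frac{b_0f+b_1f'+b_2f''+\cdots}{f}.
\]
Then either $G$ is rational, or}
\begin{equation}\label{main}
\limsup_{r\to\infty}\frac{N(r,1/G)}{T(r,G)}>0.
\end{equation}

This covers all the differences $\Delta^p$, all the derivatives $D^p$, and
Euler's operator $D/(e^D-1)$. The second result goes the other way.

{\em There is a function $f$, meromorphic in the plane, with
$T(r,f)\asymp r^{2/3}$, such that $\Delta f$ has no zeros.}

4. I shall first prepare the tools, in \S\S 5--9, and then prove the first result
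in \S\S 10--14 and the second in \S\S 16--24. Several ideas are borrowed. The
comparison of differences with derivatives outside small sets is in the paper of
Bergweiler and Langley. Setting the region where $f'/f$ is small against the
region where $f$ is large goes back to the papers on the derivative cited above.
Passing to subharmonic limits at P\'olya peaks is a method of Anderson and
Baernstein, developed by Eremenko and Sodin. What I add is to rescale two
functions at once, each by its own measure of growth. The exceptional sets then
disappear in the limit, and \S 9 takes the place of integration along a path.

5. Let then $f$ be transcendental and entire of order $\rho<1$, and take any
$\sigma$ with $\rho<\sigma<1$, so that $\log M(r,f)\le r^\sigma+C$. Cauchy's
inequality on the circle of radius $k^{1/\sigma}$ about $z$ gives
\[
|f^{(k)}(z)|\le\bigl(e\,k^{1-1/\sigma}\bigr)^k\exp(|z|^\sigma+C)\qquad(k\ge1).
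\]
The coefficients $b_k$ grow at most geometrically. Hence $\varphi(D)f$ converges
to an entire function of order at most $\rho$, and $T(r,G)=O(r^\sigma)$. For
$\varphi(t)=e^t-1$ this function is $\Delta f$, by Taylor's theorem.

6. Next I show that the first term of the series governs the whole of it at most
points. Let $b_p$ be the first nonzero coefficient and let $F=f^{(p)}$. With $a$
running over the zeros of $F$, counted with multiplicity, Hadamard's theorem
gives
\[
\frac{F(z+w)}{F(z)}=\prod_a\Bigl(1+\frac{w}{z-a}\Bigr).
\]
Put $S(z)=\sum_a|z-a|^{-1}$. As a power series in $w$, the product is majorized
by $e^{S(z)w}$, so $|F^{(k)}(z)/F(z)|\le S(z)^k$ for every $k$. Therefore
\begin{equation}\label{first}
\frac{\varphi(D)f(z)}{f^{(p)}(z)}=b_p+O(S(z))
\end{equation}
wherever $S(z)$ is less than a suitable positive constant. The mean of $S$ over
the disc $|z|<R$ is at most
\[
\frac2R\,\#\{a:|a|\le2R\}+2\sum_{|a|>2R}\frac1{|a|},
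\]
and this tends to $0$ as $R\to\infty$, because $F$ has order less than one.

7. For the ordinary difference, $G$ cannot be rational. Indeed, suppose that
$f(z+1)/f(z)$ is rational. Since $f$ has infinitely many zeros, it has a zero $a$
outside a disc about the origin that contains all the zeros and poles of this
rational function. One of the progressions $a,a+1,a+2,\dots$ and
$a,a-1,a-2,\dots$ stays outside the disc, and all its terms are then zeros of
$f$. That is impossible for order less than one.

Moreover, a transcendental $G$ satisfies $T(r,G)/\log r\to\infty$. So
\eqref{main} implies that $G$ has infinitely many zeros, and it is enough to
prove \eqref{main}.

8. For a subharmonic function $w$, let $M(t,w)$ be its maximum on $|z|\le t$. I
need the following known inequality. {\em If $w_1,w_2$ are nonnegative and
subharmonic in the plane, neither is identically zero, and $w_1w_2=0$ almost
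everywhere, then $M(t,w_1)M(t,w_2)\ge ct^2$ for some $c>0$ and all large $t$.}
I include the proof, since continuity is not assumed.\footnote{The argument is
Carleman's, in the form given to it by H. W. Alt, L. A. Caffarelli and A.
Friedman, {\em Variational problems with two phases and their free boundaries},
Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.}

A locally bounded subharmonic function $w$ lies in $W^{1,2}_{\rm loc}$, and
$\int\nabla w\cdot\nabla\psi\le0$ for all compactly supported $\psi\ge0$ in
$W^{1,2}$. Let $w$ be either $w_i$, and put $I(t)=\int_{|z|<t}|\nabla w|^2$.
Taking for $\psi$ the product of $w$ with the square of a radial cutoff, we obtain
\[
I(t)\le C\,M(2t,w)^2,\qquad I(t)\le t\int_0^{2\pi}w\,w_r\,d\theta,
\]
the second for almost every $t$, the integrand being taken on $|z|=t$.

On almost every large circle, both functions have absolutely continuous
representatives. These are positive on disjoint open sets, of angular measures
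$\Theta_1,\Theta_2$. Neither set is empty, because the circular means of a
subharmonic function are nondecreasing. Wirtinger's inequality on each component
arc gives $\|w\|\le(\Theta/\pi)\|w_\theta\|$, where the norms are those of
$L^2(d\theta)$. Since $I'(t)\ge2\|w_r\|\,\|w_\theta\|$, it follows that
$I(t)\le\Theta tI'(t)/2\pi$. Neither function is constant, so $I_1,I_2$ are
eventually positive, and $\Theta_1+\Theta_2\le2\pi$ gives
\[
\frac{I_1'}{I_1}+\frac{I_2'}{I_2}
\ge\frac{2\pi}{t}\Bigl(\frac1{\Theta_1}+\frac1{\Theta_2}\Bigr)\ge\frac4t.
\]
Thus $I_1I_2\ge c't^4$ with $c'>0$, and the assertion follows.

9. From this I deduce a form in which only a gradient is required to vanish.
{\em Let $u\ge0$ and $v$ be subharmonic in the plane, with $u\not\equiv0$ and $v$
nonconstant. If $\nabla v=0$ almost everywhere on $\{u>0\}$, then}
\begin{equation}\label{two}
M(t,u)\,M(t,v^+)\ge ct^2\qquad\text{\em for some $c>0$ and all large $t$.}
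\end{equation}

Choose $L>0$ so large that $\{u>0,\ v<L\}$ has positive area. Let $\chi$ be
smooth, with $0\le\chi\le1$, equal to $1$ on $(-\infty,L]$ and to $0$ on
$[L+1,\infty)$. Then $\kappa=\chi(\max(v,L))$ is a bounded function in
$W^{1,2}_{\rm loc}$, and $\nabla\kappa=0$ almost everywhere on $\{u>0\}$. Also
$\nabla u=0$ almost everywhere on $\{u=0\}$. Hence both $u\nabla\kappa$ and
$\nabla u\cdot\nabla\kappa$ vanish almost everywhere. For every smooth
$\psi\ge0$ of compact support we therefore have
\[
\int\nabla(\kappa u)\cdot\nabla\psi=\int\kappa\,\nabla u\cdot\nabla\psi
=\int\nabla u\cdot\nabla(\kappa\psi)\le0.
\]
So $\kappa u$ agrees almost everywhere with a subharmonic function $w_1$, where
$0\le w_1\le u$ and $w_1\not\equiv0$. A nonconstant subharmonic function in the
plane is unbounded above, so $w_2=(v-L-1)^+$ is not identically zero either.
As $w_1w_2=0$ almost everywhere, \S 8 gives \eqref{two}.

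10. I come now to the proof of \eqref{main}. Suppose that $G$ is transcendental
and that $N(r,1/G)=o(T(r,G))$. Put
\[
A(r)=T(r,G),\qquad B(r)=\log M(2r,f)-\log M(r,f).
\]
Both are continuous and nondecreasing, the second by the three circles theorem,
and both are $O(r^\sigma)$. Since $G$ and $f$ are transcendental,
$A(r)/\log r\to\infty$ and $B(r)\to\infty$.

Fix $\lambda$ with $2\sigma<\lambda<2$. Then $A(r)B(r)r^{-\lambda}\to0$, so this
function attains its maximum on $[n,\infty)$ at some point $r_n$. Write
$A_n=A(r_n)$ and $B_n=B(r_n)$. For all $t\ge1$,
\[
\frac{A(tr_n)}{A_n}\cdot\frac{B(tr_n)}{B_n}\le t^\lambda,
\]
and each factor is at least $1$. I shall pass to subsequences without changing
the notation. We may thus suppose that for each integer $k\ge0$ the two factors,
taken at $t=2^k$, tend to limits $\alpha_k$ and $\beta_k$, with
\begin{equation}\label{peak}
\alpha_k\beta_k\le2^{k\lambda}.
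\end{equation}

11. Consider first the subharmonic functions
\[
v_n(z)=\frac{\log|f(r_nz)|-\log M(r_n,f)}{B_n}.
\]
They satisfy
\[
M(1,v_n)=0,\qquad M(2,v_n)=1,\qquad
M(2^{k+1},v_n)\le(k+1)\frac{B(2^kr_n)}{B_n}.
\]
A sequence of subharmonic functions that is locally bounded above, and does not
tend locally uniformly to $-\infty$, has a subsequence converging in
$L^1_{\rm loc}$ to a subharmonic function $v$. Moreover
$\limsup\sup_Kv_n\le\sup_Kv$ on every compact set $K$.\footnote{L. H\"ormander,
{\em The Analysis of Linear Partial Differential Operators I}, Theorem 4.1.9.}
Our limit has $v\le0$ on $|z|<1$ and $M(2,v)\ge1$, so it is not constant. Also
\begin{equation}\label{vbound}
v(z)\le(k+1)\beta_k\qquad(|z|<2^{k+1}).
\end{equation}

12. The gradient of $v_n$ is represented by
\[
h_n(z)=2\frac{\partial v_n}{\partial z}=\frac{r_nf'(r_nz)}{B_nf(r_nz)}.
\]
Fix $t$. Since $v_n$ converges in $L^1_{\rm loc}$, its Riesz mass in $|z|<2t$ is
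bounded. That is, $f(r_nz)$ has $O(B_n)$ zeros $a$ in this disc. After
subtracting $B_n^{-1}\sum\log|z-a|$ from $v_n$, we are left with harmonic
functions that are bounded in $L^1$ there. Hence
\[
h_n(z)=\frac1{B_n}\sum_a\frac1{z-a}+g_n(z),
\]
where $g_n$ is holomorphic, and $g_n$ and each of its derivatives are bounded on
$|z|\le t$ independently of $n$. In particular, $h_n$ is bounded in $L^{3/2}$ on
this disc.

Put $S_n=(\sum_a|z-a|^{-3/2})^{2/3}$. The integral of $S_n^{3/2}$ over the disc
is $O(B_n)$, so $S_n/B_n\to0$ in measure. For each $j\ge1$ it follows that
\[
B_n^{-j}|h_n^{(j)}|\le j!\,(S_n/B_n)^{j+1}+O(B_n^{-j})\longrightarrow0
\quad\text{in measure.}
\]
Now $(r_n/B_n)^pf^{(p)}(r_nz)/f(r_nz)$ equals $h_n^p$ plus a fixed polynomial in
$h_n$ and the quantities $B_n^{-j}h_n^{(j)}$, each term of which contains one of
the latter. Also $S(r_nz)\to0$ in measure, by \S 6. With \eqref{first} we
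conclude that
\begin{equation}\label{euler}
\Bigl(\frac{r_n}{B_n}\Bigr)^pG(r_nz)-b_p\,h_n(z)^p\longrightarrow0
\end{equation}
in measure on every disc.

13. Consider next
\[
u_n(z)=\frac1{A_n}\log\frac1{|G(r_nz)|}.
\]
By the first main theorem, the mean of $|u_n|$ over $|z|<2^k$ is at most
$2\alpha_k+o(1)$. The function $u_n$ is subharmonic except at the zeros of
$G(r_nz)$. The number of these in $|z|\le t$ is at most $N(etr_n,1/G)$, which is
$o(A_n)$ by our supposition and \S 10. So on each disc $u_n$ differs from a
subharmonic function by a potential that tends to $0$ in $L^1$. These subharmonic
functions are bounded in $L^1$, and hence locally bounded above. A subsequence of
$u_n$ therefore converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and
the mean value inequality gives
\begin{equation}\label{ubound}
M(2^{k-1},u)\le8\alpha_k.
\end{equation}

The mean of $u_n^+$ on $|z|=s$ is $m(sr_n,1/G)/A_n$, which is at least $1-o(1)$
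uniformly for $1\le s\le2$. Thus $\{u>0\}$ has positive area. On the other hand
$B_n\le r_n$ for large $n$, so \eqref{euler} shows that $G(r_nz)$ is bounded in
measure on every disc. Hence $u\ge0$.

14. On any bounded part of $\{u>0\}$ we have $r_n^pG(r_nz)\to0$ in measure,
because $u_n\to u$ and $\log r_n=o(A_n)$. By \eqref{euler}, $h_n^p\to0$ in measure
there. If $p=0$, this is already absurd. If $p\ge1$, recall that $h_n$ is bounded
in $L^{3/2}_{\rm loc}$, so that it converges weakly in that space to
$2\,\partial v/\partial z$. We conclude that $\nabla v=0$ almost everywhere on
$\{u>0\}$.

Thus \eqref{two} applies. With \eqref{peak}, \eqref{vbound} and \eqref{ubound} it
gives, for all large $k$,
\[
c\,4^{k-1}\le M(2^{k-1},u)\,M(2^{k-1},v^+)\le8(k+1)2^{k\lambda}.
\]
This is false, since $\lambda<2$. The first result is proved, and with it the
conjecture.

15. Two examples show its limits. For $f=e^z-1$, which has order one, the quotient
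$\Delta f/f=(e-1)e^z/(e^z-1)$ is transcendental and has no zeros. And for general
$\varphi$ the rational alternative does occur, since
$f=\sum_{k\ge1}z^k/(k!\,(k-1)!)$ has order $\frac12$ and $f''/f=1/z$.

16. I turn to the inverse problem. Here the general term $X=1/H$ is to be the
reciprocal of an entire function, and we seek a sum $f$ with few poles. Ordinarily
each pole of $X$ produces an infinite progression of poles of $f$, which forces
order at least one. But in Euler's inverted series every term after $\int X\,dz$
is single-valued. This suggests that the only obstacle lies in the periods of the
integral, and that we should make them vanish around short groups of poles. The
suggestion can be verified directly, without using the series.

Let $H(z)=\prod(1-z/t)$, where $t$ runs over infinitely many distinct nonzero
numbers with the following properties.
\begin{itemize}
\item[(a)] They lie in a sector $|\arg(-t)|\le\theta_0<\pi/2$, and $O(r^{2/3})$
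of them have modulus at most $r$.
\item[(b)] They are divided into finite groups. The members of a group differ by
integers, and the segments spanned by different groups are disjoint.
\item[(c)] The residues of $X=1/H$ at the members of each group have sum zero.
\end{itemize}
When $|\arg w|\le\pi/2-\theta_0$, we have $|1-w/t|\ge\max(1,|w/t|)$ for every
$t$, and so $X(w)=O(|w|^{-2})$. The series
\[
f(z)=-\sum_{n=0}^\infty X(z+n)
\]
therefore defines a meromorphic function in the plane, and $\Delta f=1/H$ has no
zeros.

The poles of $f$ are simple, and the residue at a point $z_0$ is
$-\sum_{n\ge0}\operatorname{res}_{z_0+n}X$. By (c), a group contributes nothing
to this sum unless $z_0$ lies on its segment and differs from its members by
integers. So a group spanning a segment of length $d$ gives at most $d$ poles,
and exactly $d$ if it has just two members. There are no other poles.

17. The size of $f$ is also easily bounded. Let $|z|=r$ be large, and take $C$ so
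large that the terms with $n>Cr$ lie in the sector just considered and have sum
$O(1)$. For $n\le Cr$ put $w=z+n$ and $R=2(C+1)r$. The factors of $H(w)$ with
$|t|>R$ have a product of modulus at least $\exp(-O(r^{2/3}))$, by (a). Each of
the other factors has modulus at least $|\operatorname{Im}(z-t)|/R$. Hence
\[
\log^+|f(z)|\le O(r^{2/3})+\sum_{|t|\le R}\log^+\frac{R}{|\operatorname{Im}(z-t)|}.
\]
The mean of each term of the sum over $|z|=r$ is bounded, independently of $r$
and $t$. Thus
\begin{equation}\label{prox}
m(r,f)=O(r^{2/3}).
\end{equation}
It remains to find short groups that satisfy (c).

18. I shall use long rows of consecutive zeros, placed far apart. Between two
successive rows $X$ has a saddle point, which by itself would give a nonzero
period. To cancel that period I place a pair of zeros near the saddle. The
resulting integral will be close to
\[
J(\ell)=\int_{-K-i\infty}^{-K+i\infty}\frac{e^{x^2/2}}{x^2-\ell^2}\,dx
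\qquad(K>|\ell|).
\]
On this line $(x^2-\ell^2)^{-1}=\ell^{-1}\int_0^\infty e^{x\tau}\sinh(\ell\tau)\,d\tau$.
Interchanging the integrations gives
\[
J(\ell)=\frac{i\sqrt{2\pi}}{\ell}\int_0^\infty e^{-\tau^2/2}\sinh(\ell\tau)\,d\tau
=\frac{i\sqrt{2\pi}}{\ell}\,e^{\ell^2/2}E(\ell),
\qquad E(\ell)=\int_0^\ell e^{-\tau^2/2}\,d\tau.
\]
The function $E$ is odd and of order two. If it vanished only at the origin, it
would have the form $\ell e^{\gamma\ell^2}$, whose derivative is not
$e^{-\ell^2/2}$. So it has other zeros. They are simple, since $E'$ does not
vanish, and none lies on the imaginary axis. By oddness, $J$ has a simple zero
$\omega$ with $\operatorname{Re}\omega<0$.

Put $K=2|\omega|$. Fix $0<\varepsilon<\frac12\min(1,|\omega|)$ so small that
\begin{equation}\label{newton}
\Bigl|\xi-\frac{J(\omega+\xi)}{J'(\omega)}\Bigr|\le\frac\varepsilon2
\qquad(|\xi|\le\varepsilon),
\end{equation}
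and that the numbers $(\omega+\xi)(1+\eta)$ with $|\xi|,|\eta|\le\varepsilon$ all
have negative real part.

19. Let $Q$ be a large integer, and for $k\ge1$ let $\xi_k,\eta_k$ be complex
parameters of modulus at most $\varepsilon$. Put
\[
N_k=Q^k,\qquad\ell_k=\omega+\xi_k,\qquad a_k=\frac{N_k^{3/2}}{\ell_k},\qquad
c_1=-1,\qquad c_{k+1}=\frac{Qa_k}{1+\eta_k}.
\]
The groups of zeros of $H$ are to be the rows and the pairs
\[
C_k=\{c_k,\ c_k-1,\ \dots,\ c_k-N_k+1\},\qquad P_k=\{a_k-N_k,\ a_k+N_k\}.
\]
In \S\S 19--23 all implied constants are independent of $Q$, of $k$ and of the
parameters. Since $N_k\ge Q$, the points of $C_k$ have modulus
$O(Q^{-1/2}|a_k|)$, those of $P_k$ are $a_k(1+O(Q^{-1/2}))$, and those of
$C_{k+1}$ are $c_{k+1}(1+O(Q^{-1/2}))$. For large $Q$ the groups thus follow one
another in modulus in the order $C_1,P_1,C_2,P_2,\dots$, and (a) and (b) hold.
(The constant in (a) may depend on $Q$.)

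20. Fix $k$, and omit it from $N_k,a_k,\ell_k,\eta_k$. Put $z=as$ and
$\delta=N/a=\ell/\sqrt N$, so that the pair $P_k$ is at $s=1\pm\delta$. Apart
from a nonzero constant factor, $X(as)$ is
\begin{equation}\label{local}
\frac{W(s)}{(s-1)^2-\delta^2},\qquad\text{where}\quad
W(s)=\prod_{t\notin P_k}\frac{t-a}{t-as}.
\end{equation}
We have $W(1)=1$ and $W'/W=\sum_{t\notin P_k}(t/a-s)^{-1}$. Let
$\frac12\le|s|\le2$. The row $C_k$ contributes $-N/s+O(NQ^{-1/2})$ to this sum,
and the row $C_{k+1}$ contributes $N(1+\eta)+O(NQ^{-1/2})$. The groups before
$C_k$ contain only $O(N/Q)$ points, each contributing $O(1)$. The groups after
$C_{k+1}$ contribute
\[
O\Bigl(|a|\sum_{j>k}\Bigl(\frac1{|a_j|}+\frac{N_{j+1}}{|c_{j+1}|}\Bigr)\Bigr)
=O\Bigl(N^{3/2}\sum_{j>k}N_j^{-1/2}\Bigr)=O(NQ^{-1/2}).
\]
Hence
\begin{equation}\label{logder}
\frac{W'(s)}{NW(s)}=1-\frac1s+\eta+q(s),
\end{equation}
where $q$ is holomorphic and $O(Q^{-1/2})$ on this annulus. By Cauchy's
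inequality, $q'$ and $q''$ are $O(Q^{-1/2})$ on $\frac23\le|s|\le\frac32$.

21. Let $\mu_k$ be the mean of \eqref{logder} along the segment joining the pair,
\[
\mu_k=\frac1{2\delta N}\int_{1-\delta}^{1+\delta}\frac{W'(s)}{W(s)}\,ds.
\]
Then
\begin{equation}\label{mu}
\mu_k=\eta_k+O(Q^{-1/2}).
\end{equation}
If $\mu_k=0$, then $W(1+\delta)=W(1-\delta)$, and the two residues of
\eqref{local} at the pair cancel.

While the parameters are still free, $\mu_k$ need not be small enough to keep the
saddle near the pair. I therefore work with
\[
V(s)=W(s)\,e^{-N\mu_k(s-1)},
\]
which will equal $W$ in the end. The function $y=V'/(NV)$ has mean zero along the
segment and a bounded second derivative there, so $y(1)=O(|\delta|^2)=O(1/N)$.
From \eqref{logder} it follows that
\[
y(s)=1-\frac1s+O\Bigl(\frac1N+Q^{-1/2}|s-1|\Bigr)
\qquad\Bigl(\frac23\le|s|\le\frac32\Bigr).
\]

22. Let $\Gamma$ be the circle $s=\varrho e^{i\theta}$, $|\theta|\le\pi$, where
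$\varrho=1-K/\sqrt N$. It encloses the groups $C_1,P_1,\dots,C_k$ and no other
zeros. Put $x=\sqrt N(s-1)$ and
\[
J_k=\oint_\Gamma\frac{V(s)}{x^2-\ell^2}\,dx.
\]
Integrating $Ny$ from $1$ to $\varrho$, and then along the circle, we find on
$\Gamma$
\[
\log V(s)=N(s-1-\log s)+O\bigl(N^{-1/2}|x|+Q^{-1/2}|x|^2\bigr).
\]
Here $|x|^2\asymp1+N\theta^2$, and
\[
\operatorname{Re}N(s-1-\log s)
=N(\varrho-1-\log\varrho)-N\varrho(1-\cos\theta)\le O(1)-\tfrac1{10}N\theta^2.
\]
For large $Q$ we therefore have $|V|=O(e^{-N\theta^2/20})$ on the whole circle.
The denominator is bounded away from zero, since $|x|\ge K$ and
$|\ell|\le\frac34K$.

Now put $\theta=\tau/\sqrt N$ and let $Q\to\infty$. Uniformly for bounded $\tau$,
we have $x\to-K+i\tau$, $dx/d\tau\to i$ and $\log V-x^2/2\to0$. The integrand is
$O(e^{-\tau^2/20})$ throughout. Consequently
\begin{equation}\label{laplace}
J_k=J(\omega+\xi_k)+o(1)\qquad(Q\to\infty),
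\end{equation}
uniformly in $k$ and in all the parameters.

23. All the conditions can now be met at once. Consider the map
\[
(\xi_k,\eta_k)_{k\ge1}\longmapsto
\Bigl(\xi_k-\frac{J_k}{J'(\omega)},\ \eta_k-\mu_k\Bigr)_{k\ge1}.
\]
By \eqref{newton}, \eqref{mu} and \eqref{laplace}, we may fix $Q$ so large that it
sends the product of the discs $|\xi_k|\le\varepsilon$, $|\eta_k|\le\varepsilon$
into itself. It is continuous in the product topology, since each product $W$
converges on its annulus uniformly with respect to the parameters. By the
Schauder--Tychonoff theorem, a continuous map of a nonempty compact convex subset
of a locally convex space into itself has a fixed point. At such a point
$\mu_k=0$ and $J_k=0$ for every $k$.

The first equation says that the residues of $X$ on $P_k$ have sum zero, and that
$V=W$. The second then says that the residues on $C_1\cup P_1\cup\dots\cup C_k$
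have sum zero. By subtraction, the residues on each row $C_k$ have sum zero.
This is (c).

24. The function $f$ of \S 16 therefore satisfies $\Delta f=1/H$. It has fewer
than $N_k$ poles on the segment of $C_k$, exactly $2N_k$ on the segment of $P_k$,
and no others. With $Q$ fixed, these segments lie at distances comparable to
$N_k^{3/2}$ from the origin, and $N_k$ grows geometrically. Hence
$N(r,f)\asymp r^{2/3}$, and \eqref{prox} gives
\[
T(r,f)\asymp r^{2/3}.
\]
This proves the second result.

Thus, for order less than one, the theorem on $f'/f$ for entire functions carries
over to differences, while the theorem on $f'$ for meromorphic functions does
not. I have not determined whether $\frac23$ is the least order at which the
latter fails, nor whether the first result extends to functions of order one and
minimal type.

\end{document}
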